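\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\tmld}{\operatorname{tmld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\LCT}{\operatorname{LCT}}
\newcommand{\MLD}{\operatorname{MLD}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
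\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[$a$-lc thresholds and mlds without boundary]{The ACC for $a$-log canonical thresholds and minimal log discrepancies of varieties without boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Shokurov's ACC conjecture for minimal log discrepancies, in all dimensions and for all DCC coefficient sets with rational closure, is equivalent to its special case for terminal varieties with no boundary. On every interval $[0,c)$, the ACC for minimal log discrepancies of klt varieties is equivalent to the ACC for $a$-lc thresholds of Cartier divisors on such pairs, for all $a<c$. As applications, the ACC for canonical thresholds on terminal varieties implies the ACC for minimal log discrepancies of such pairs in $[0,1]$, and Shokurov's index conjecture for canonical singularities implies the $1$-gap conjecture.
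\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$. We compare the ascending chain condition (ACC) for two invariants of singularities.

\begin{defn}
Let $(X\ni x,B)$ be an lc singularity, where $x$ need not be closed. Its \emph{minimal log discrepancy} $\mld(x,X,B)$ is the least log discrepancy of a prime divisor over $X$ with center $\bar x$. If $\mld(x,X,B)\geq a\geq0$ and $G\geq 0$ is an $\Rr$-Cartier divisor through $x$, the \emph{$a$-lc threshold} $a$-$\lct_x(X,B;G)$ is the largest $t$ such that all prime divisors with center $\bar x$ have log discrepancy $\geq a$ for $(X,B+tG)$.
\end{defn}

\noindent\textbf{Minimal log discrepancies}. The following conjecture is due to Shokurov \cite{Sho88}.

\begin{conj}[ACC for mlds]\label{conj: mld}
For every $d$ and every set $\Ii\subset[0,1]$ satisfying the descending chain condition (DCC), the set $\MLD(d,\Ii)$ of mlds of $d$-dimensional lc singularities with coefficients in $\Ii$ satisfies the ACC.
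\end{conj}

It is known for surfaces \cite{Ale93}, toric pairs \cite{Amb06} and several classes of threefolds \cite{HLL22,Kaw23,CL26}. A recent preprint of Landi \cite{Lan26} proves that mlds are lower semicontinuous and at most the dimension. By \cite{Sho04}, this leaves Conjecture \ref{conj: mld} as the missing step towards the termination of flips. A much studied special case is the \emph{$1$-gap conjecture}: every non-canonical klt variety of dimension $d$ has a divisor over it of log discrepancy at most $1-\delta(d)$, for some $\delta(d)>0$. Jiang proved it for $d=3$ \cite{Jia21}.
\vspace{2mm}

\noindent\textbf{$a$-lc thresholds}. The parallel conjecture for thresholds reads as follows.

\begin{conj}[ACC for $a$-lc thresholds]\label{conj: alct}
Fix $d$, $a\geq 0$, and DCC sets of coefficients for $B$ and $G$. Then the numbers $a$-$\lct_x(X,B;G)$ with $\dim X=d$ satisfy the ACC.
\end{conj}

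The case $a=0$ is a theorem of Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX14}. Birkar and Shokurov deduced Conjecture \ref{conj: alct} from Conjecture \ref{conj: mld} \cite{BS10}. Kawakita proved that the two are equivalent for $\Rr$-ideals on a fixed klt germ \cite{Kaw21}. Liu proved that they are equivalent on the interval $[0,1)$ in each dimension \cite[Theorem 1.6]{Liu18}. In all these results, both sides of the comparison range over pairs with boundary.

\begin{ques}\label{ques}
Do these conjectures follow from the ACC for mlds of varieties, that is, from the case $B=0$ of Conjecture \ref{conj: mld}?
\end{ques}

We answer Question \ref{ques} affirmatively for the following boundaries.

\begin{defn}\label{defn: class}
A \emph{rational DCC set} is a DCC set $\Ii\subset[0,1]$ whose closure lies in $\Qq$. Given also $\Jj\subset[0,+\infty)$, we write $B\in(\Ii;\Jj)$ if
$$B=\Delta+\sum t_jH_j,$$
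where $\Delta$ has coefficients in $\Ii$, each $t_j\in\Jj$, and each $H_j$ is an effective Cartier divisor. For $\dim X=d$ we denote by
\begin{itemize}
\item $\MLD_0(d)$ the set of all $\mld(x,X):=\mld(x,X,0)$ with $X$ klt,
\item $\MLD(d,\Ii;\Jj)$ the set of all $\mld(x,X,B)$ with $B\in(\Ii;\Jj)$,
\item $a$-$\LCT(d,\Ii;\Jj)$ the set of all $a$-$\lct_x(X,B;G)$ with $B\in(\Ii;\Jj)$ and $G\in(\{0\};\Jj)$.
\end{itemize}
\end{defn}

Finite sets of rational numbers and the standard set $\{1-\frac1n\}$ are rational DCC sets. The $t_j$ are arbitrary real numbers, as are the exponents of an $\Rr$-ideal in \cite{Kaw21}. Our main theorem is the following.

\begin{thm}\label{thm: main}
Let $0<c\leq+\infty$. The following are equivalent, each being asserted for all dimensions $d$.
\begin{enumerate}
\item $\MLD_0(d)$ has no accumulation point from below in $[0,c)$.
\item $\MLD(d,\Ii;\Jj)$ has no accumulation point from below in $[0,c)$, for every rational DCC set $\Ii$ and every DCC set $\Jj$.
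\item $a$-$\LCT(d,\Ii;\Jj)$ satisfies the ACC, for every $0\leq a<c$, every rational DCC set $\Ii$ and every DCC set $\Jj$.
\item For every $0\leq a<c$, the numbers $a$-$\lct_x(X,0;G)$, with $X$ klt of dimension $d$ and $G$ a prime Cartier divisor, satisfy the ACC.
\end{enumerate}
\end{thm}

The substance is that (1) implies (2) and (3). For rational DCC sets this holds one accumulation point at a time. Below, $\tmld(Y)$ is the least log discrepancy of all prime divisors over $Y$.

\begin{thm}\label{thm: pointwise}
Let $\Ii$ be a rational DCC set and $a$ an accumulation point from below of $\MLD(d,\Ii)$. Then there are klt singularities $Y_i\ni y_i$ of a fixed dimension such that $\mld(y_i,Y_i)$ strictly increases to $a$. If $a\leq1$, we can take $\mld(y_i,Y_i)=\tmld(Y_i)$. If $a>1$, we can take $Y_i$ to be $\Qq$-factorial and terminal.
\end{thm}

\begin{cor}\label{cor: terminal}
Conjecture \ref{conj: mld} holds in all dimensions for all rational DCC sets if and only if it holds in all dimensions for $\Qq$-factorial terminal varieties with $B=0$.
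\end{cor}

Liu's theorem assumes the ACC for $a$-lc thresholds for all $a<1$ and all boundaries. For rational DCC sets, the classical canonical thresholds are enough. For $Y$ terminal, let $\ct(Y;G)$ be the largest $t$ such that every exceptional divisor over $Y$ has log discrepancy $\geq1$ for $(Y,tG)$.

\begin{thm}\label{thm: ct}
Every number in $\MLD_0(d)\cap(0,1)$ equals $\ct(Y;G)$ for an effective Cartier divisor $G$ on a terminal variety $Y$ of dimension $\leq2d+2$.

Consequently, if such canonical thresholds satisfy the ACC in every dimension, then $\MLD(d,\Ii)\cap[0,1]$ satisfies the ACC for every $d$ and every rational DCC set $\Ii$, and the statements of Theorem \ref{thm: main} hold for $c=1$.
\end{thm}

Shokurov's index conjecture predicts that the dimension and the mld at a closed point bound the Cartier index of the canonical divisor there. See \cite{Kaw15} for canonical threefolds, and \cite{NS26} for its failure on non-klt varieties.

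\begin{thm}\label{thm: gap}
Let $k$ be a positive integer. Consider the following statements, each asserted for all $d$.
\begin{enumerate}
\item The Cartier index of $K_Y$ at $y$ is bounded for $d$-dimensional canonical varieties $Y$ and closed points $y$ with $\mld(y,Y)=k$.
\item $k$ is not an accumulation point from below of $\MLD_0(d)$.
\item For every rational DCC set $\Ii$, no rational number in $[0,k]$ is an accumulation point from below of $\MLD(d,\Ii)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. For $k=1$, statement $(2)$ is equivalent to the $1$-gap conjecture in all dimensions.
\end{thm}

\begin{rem}
We do not prove Conjecture \ref{conj: mld} itself. We also leave Question \ref{ques} open for Weil divisors of unbounded Cartier index whose coefficients have an irrational limit; see Remark \ref{rem: irrational}. Finally, unlike \cite{Liu18}, our implications raise the dimension, by an amount depending on the coefficients.
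\end{rem}

The main step is unconditional. It replaces a pair by a variety of larger dimension with exactly the same mld (Theorem \ref{thm: realization}). The added dimension is controlled even for the boundaries $(1-\frac1n)B$ with $n$ arbitrary, and this is what lets us treat infinite coefficient sets.

Adding variables to shift an invariant is an old device. It was used to reduce the ACC for lc thresholds on smooth varieties to a gap statement \cite{dFM09,Kol08}. Gongyo, Nakamura and Shibata recently used an auxiliary hypersurface to relate two other conjectures on mlds \cite{GNS26}. The graded rings of Section 4 are instances of the standard description of torus actions \cite{AH06}. The passage to limit coefficients in Lemma \ref{lem: limit} follows \cite{BS10} and \cite[Proposition 6.2]{Liu18}. We do not use lower semicontinuity of mlds.
\vspace{2mm}

\noindent\textit{Structure of the paper}. Section 2 fixes notation and recalls the results that we use. Section 3 removes the boundary. Section 4 concentrates the non-integral log discrepancies at one point. Section 5 reduces DCC coefficients to the setting of Section 3. Section 6 proves the theorems above.

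\section{Notation and conventions}

We follow \cite{KM98}. Boundaries of pairs are effective, and Weil divisors have integer coefficients. The point $x$ of a singularity $X\ni x$ is never the generic point of $X$. For $X=\Spec R$ and a Weil divisor $D$, we put $R(D):=H^0(X,\mathcal O_X(D))$. A divisor on a factor of a product and its pullback to the product have the same name.

\begin{defn}[Valuations]
An \emph{integral valuation} of $\Cc(X)$ is either the trivial valuation or $v=m\ord_E$, where $m$ is a positive integer and $E$ is a prime divisor on a normal birational model of $X$. If $v$ has a center on $X$, we put $A_{X,B}(v):=m\,a(E,X,B)$, where $a(E,X,B)$ is the log discrepancy, and $v(D):=m\mult_ED$ for an $\Rr$-Cartier divisor $D$. Both are $0$ for the trivial valuation. We say that $v$ is \emph{over $x$} if its center is $\bar x$. For an lc singularity, $\mld(x,X,B)$ is the minimum of $A_{X,B}$ on integral valuations over $x$.
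\end{defn}

\begin{rem}\label{rem: standard}
We use three standard facts about an lc singularity $(X\ni x,B)$.
\begin{enumerate}
\item The mld is attained by a divisor on any log resolution of $(X,B)$ and the ideal of $\bar x$. Hence it is continuous and concave along a segment of lc boundaries.
\item Let $(X',B')\to(X,B)$ be a crepant proper birational morphism of pairs, and let $x'$ be the generic point of the center of a divisor attaining the mld. Then $\mld(x',X',B')=\mld(x,X,B)$. We apply this to $\Qq$-factorial dlt modifications \cite[Section 1.4]{Kol13} and to $\Qq$-factorial terminalizations of canonical varieties \cite[Corollary 1.4.3]{BCHM10}.
\item Cutting by $\dim\bar x$ general hyperplanes shows that every element of $\MLD_0(d)$ is the mld at a closed point of a klt variety of dimension $\leq d$.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem: product}
Let $(X,B)$ be a pair, $P$ a smooth variety, and $\Theta$ an snc divisor on $P$ with coefficients in $[0,1]$. Let $v$ be an integral valuation with a center on $X\times P$. Then $u:=v|_{\Cc(X)}$ is an integral valuation, and
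$$A_{X\times P,B+\Theta}(v)\geq A_{X,B}(u).$$
\end{lem}

\begin{proof}
By Abhyankar's inequality, the restriction of a divisorial valuation is divisorial or trivial. Thus $u$ is integral. If $u$ is trivial, then $v$ is centered over the generic point of $X$, where the pair is lc. Otherwise $u=m\ord_E$ for a divisor $E$ on a resolution $W$ of $X$. The center of $v$ on $W\times P$ lies over the generic point of $E$. There the crepant boundary is $(1-a(E,X,B))E+\Theta$, and $(W\times P,E+\Theta)$ is lc. Hence $A_{X\times P,B+\Theta}(v)\geq a(E,X,B)\,v(E)=A_{X,B}(u)$.
\end{proof}

We need two kinds of extensions of $u=m\ord_E$. The first is $\tilde u:=m\ord_{E\times P}$, which has log discrepancy $A_{X,B}(u)$. For the second, let $T\subset P$ be a prime divisor with $\mult_T\Theta=\theta$, and let $e\geq0$ be an integer. The monomial valuation with weights $m$ along $E$ and $e$ along $T$ has log discrepancy
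\begin{equation}\label{eq: monomial}
A_{X,B}(u)+e(1-\theta).
\end{equation}
When $P$ is a line with coordinate $\tau$, we write these extensions as
$$(u,e)\Big(\sum\varphi_k\tau^k\Big):=\min_k\{u(\varphi_k)+ke\},\qquad e\in\Zz.$$
Let $(X\ni x,B)$ be lc, $S:=X\times\{0\}\subset X\times\Aa^1$ and $0\leq b\leq1$. Lemma \ref{lem: product} with $\Theta=[0]$ and \eqref{eq: monomial} give
\begin{equation}\label{eq: line}
\mld((x,0),X\times\Aa^1,B+bS)=\mld(x,X,B)+1-b.
\end{equation}
If $E$ attains $\mld(x,X,B)$, then $(\ord_E,1)$ attains the left side.

\begin{thm}[{\cite[Theorem 1.1]{HMX14}}]\label{thm: hmx}
In a fixed dimension, the lc thresholds $\lct_x(X,B;G)$ satisfy the ACC when the coefficients of $B$ and $G$ lie in fixed DCC sets.
\end{thm}

\begin{thm}[{\cite[Theorem 18.22]{Kol92}}]\label{thm: components}
Let $(X\ni x,\sum b_jB_j)$ be a $\Qq$-factorial lc singularity, where the $B_j$ are prime divisors through $x$. Then $\sum b_j\leq\dim X$.
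\end{thm}

\begin{thm}[{\cite[Theorem 5.6]{HLS19}, cf. \cite[Theorem 1.6]{Nak16}}]\label{thm: polytope}
Fix $d$ and $t\in\Rr_{>0}^m$. Let $\Lambda\subset\Rr^m$ be the smallest affine subspace defined over $\Qq$ that contains $t$. Then $t$ has an open neighborhood $U\subset\Lambda\cap\Rr^m_{>0}$ with the following property. If $X$ is $\Qq$-factorial of dimension $d$, the $D_j$ are effective Weil divisors and $(X,\sum t_jD_j)$ is lc, then $(X,\sum t'_jD_j)$ is lc for all $t'\in U$.
\end{thm}

\section{Removing the boundary}

All our auxiliary varieties are affine crepant models of products. The next lemma identifies their boundaries.

\begin{lem}\label{lem: krull}
Let $X=\Spec R$ be a normal variety, $P$ a smooth projective variety, and $(X\times P,\Delta)$ a pair with $K_{X\times P}+\Delta\sim_\Qq0$. Let $\cV$ be a set of prime divisors over $X\times P$, each of log discrepancy $\leq1$, such that every nonzero rational function has order $0$ along all but finitely many of them. Assume that
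$$\cR:=\{\varphi\in\Cc(X\times P)\mid\ord_F\varphi\geq0\text{ for all }F\in\cV\}$$
is a finitely generated $R$-algebra with fraction field $\Cc(X\times P)$.

Then $Y:=\Spec\cR$ is normal and every prime divisor on $Y$ belongs to $\cV$. The effective divisor
$$B_Y:=\sum_{F\subset Y}(1-a(F,X\times P,\Delta))F$$
satisfies $K_Y+B_Y\sim_\Qq0$, and $A_{Y,B_Y}(v)=A_{X\times P,\Delta}(v)$ for every integral valuation $v$ with a center on $Y$.
\end{lem}

\begin{proof}
The ring $\cR$ is a Krull domain defined by the family $\cV$. Thus it is normal, and its localizations at height one primes occur in this family \cite[Theorem 12.3]{Mat86}. Choose a rational top form $\omega$ and write $\dv(\omega)+\Delta=\frac1r\dv(f)$ on $X\times P$. Every prime divisor $F$ over $X\times P$ satisfies
$$a(F,X\times P,\Delta)=1+\ord_F\omega-\tfrac1r\ord_Ff.$$
So $\dv(\omega)+B_Y=\frac1r\dv(f)$ on $Y$, and the same formula computes the log discrepancies of $(Y,B_Y)$. A valuation with a center on $Y$ has one on $X$, hence on $X\times P$.
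\end{proof}

\begin{prop}\label{prop: removal}
Let $X=\Spec R$ be a normal variety, $x\in X$ a point, and $b\in[0,1]\cap\Qq$. Assume that
\begin{itemize}
\item $B\geq0$ is a $\Qq$-divisor and $D\geq0$ is a Weil divisor with $x\in\Supp D$,
\item $K_X\sim_\Qq B\sim_\Qq D\sim_\Qq0$ and $(X,B+bD)$ is lc,
\item $P=\Pp^l$ with $l\geq1$, and $V\subset P$ is a smooth hypersurface,
\item $\Theta$ is a $\Qq$-divisor on $P$ with coefficients in $[0,1)$ and no component in common with $V$, such that $V+\Theta$ has snc support and
$$K_P+\Theta+(1-b)V\sim_\Qq0.$$
\end{itemize}
Then there are a normal affine variety $Y$ with $K_Y\sim_\Qq0$, a morphism $\pi:Y\to X$ with generic fiber $(P\setminus V)_{\Cc(X)}$, and a point $y$ over $x$ with the following properties. Here $\Theta_Y$ is the closure of $\Theta$ from the generic fiber.
\begin{enumerate}
\item $(Y,\pi^*B+\Theta_Y)$ is lc, and it is klt if $(X,B+bD)$ is klt.
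\item Every integral valuation $u$ over $x$ extends to an integral valuation over $y$ whose log discrepancy for this pair is $A_{X,B+bD}(u)$, and
$$\mld(y,Y,\pi^*B+\Theta_Y)=\mld(x,X,B+bD).$$
If $x$ is closed, so is $y$.
\item $\pi^*$ takes $\Qq$-Cartier Weil divisors to Weil divisors. Each component of $\Theta_Y$ is $\Qq$-linearly trivial and contains $y$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V=(g=0)$ with $\deg g=q$, and let $S_k$ be the space of forms of degree $k$ on $P$. The spaces $S_{qk}/g^k$ filter $\mathcal O(P\setminus V)$ by pole order along $V$. Choose a basis $\psi_0=1,\psi_1,\dots$ of $\mathcal O(P\setminus V)$ compatible with this filtration, and let $k_j$ be the pole order of $\psi_j$. Then $k_j>0$ for $j>0$. Put
$$\cR:=\sum_{k\geq0}R(-kD)\cdot S_{qk}/g^k=\bigoplus_jR(-k_jD)\,\psi_j,\qquad Y:=\Spec\cR.$$
The two expressions agree because the ideals $R(-kD)$ decrease. Since $D\sim_\Qq0$, the algebra $\bigoplus_{k\geq0}R(-kD)$ is finitely generated. So is its Segre product with $\bigoplus S_{qk}$, and hence so is the quotient $\cR$ of this product. Also $\cR\otimes_R\Cc(X)=\Cc(X)\otimes\mathcal O(P\setminus V)$, which identifies the generic fiber and the fraction field.

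We apply Lemma \ref{lem: krull} to $\Delta:=B+bD+\Theta+(1-b)V$. Let $\Gamma$ be a prime divisor on $X$, let $e:=\mult_\Gamma D$, and let $V'$ be a component of $V$. Denote by $w_{\Gamma,V'}$ the monomial valuation with weights $1$ along $\Gamma$ and $e$ along $V'$. We claim that for $\varphi_j\in\Cc(X)$,
\begin{equation}\label{eq: min}
\min_{V'}w_{\Gamma,V'}\Big(\sum\varphi_j\psi_j\Big)=\min_j\{\ord_\Gamma\varphi_j-ek_j\}.
\end{equation}
For $e=0$ this is the linear independence of the $\psi_j$ over $\Cc(\Gamma)$. Let $e>0$. The inequality $\geq$ is clear. Among the terms attaining the minimum on the right, those with different $k_j$ contribute different monomials in the local equations of $\Gamma$ and $V'$. For those with the same $k_j$, the leading parts of the $\psi_j$ along $V$ are linearly independent. So the terms do not cancel along at least one $V'$, which proves \eqref{eq: min}.

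Let $\cV$ consist of the $w_{\Gamma,V'}$ and the prime divisors of $X\times(P\setminus V)$ that dominate $X$. For $\Gamma\not\subset\Supp D$ we have $w_{\Gamma,V'}=\ord_{\Gamma\times P}$, so $\cV$ satisfies the finiteness condition of Lemma \ref{lem: krull}. By \eqref{eq: min}, it defines $\cR$. By \eqref{eq: monomial},
$$A_{X\times P,\Delta}(w_{\Gamma,V'})=(1-\mult_\Gamma B-be)+eb=1-\mult_\Gamma B.$$
Since $w_{\Gamma,V'}$ restricts to $\ord_\Gamma$, the lemma gives $B_Y=\pi^*B+\Theta_Y$, and also the first assertion of (3).

By Lemma \ref{lem: product}, every integral valuation $v$ with a center on $Y$ satisfies
\begin{equation}\label{eq: lower}
A_{Y,B_Y}(v)\geq A_{X,B+bD}(v|_{\Cc(X)}).
\end{equation}
The generic fiber of $(Y,B_Y)\to X$ is klt, so (1) follows.

Let $u$ be an integral valuation over $x$. Then $\tilde u(\sum\varphi_j\psi_j)=\min_ju(\varphi_j)$. For $j>0$ and $\varphi_j\in R(-k_jD)$, we have $u(\varphi_j)\geq k_ju(D)>0$. So the center of $\tilde u$ on $Y$ is the prime ideal
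$$\mathfrak p_x\oplus\bigoplus_{j>0}R(-k_jD)\,\psi_j,$$
which does not depend on $u$. Call this point $y$. Since $A_{Y,B_Y}(\tilde u)=A_{X,B+bD}(u)$, (2) follows from \eqref{eq: lower}.

Finally, let $T=(h=0)$ be a component of $\Theta$ of degree $p$, with closure $T_Y$ in $Y$. Comparing orders along the members of $\cV$ gives
$$qT_Y=p\,\pi^*D+\dv(h^q/g^p).$$
Thus $T_Y\sim_\Qq0$ and $\tilde u(T_Y)=\frac pqu(D)>0$. This proves (3), and $K_Y\sim_\Qq-B_Y\sim_\Qq0$.
\end{proof}

\begin{ex}
If $D=\dv(f)$, then $Y$ is the quotient of the hypersurface $(f=g)\subset X\times\Aa^{l+1}$ by the scalar action of $\mu_q$ on $\Aa^{l+1}$. For $(X,bD)=(\Aa^1,\frac13[0])$, $l=1$ and $q=3$, we get the singularity $\frac13(1,1)$. Both sides have mld $\frac23$.
\end{ex}

\begin{thm}\label{thm: realization}
Let $q\geq3$ be an integer and $(X\ni x,B)$ an lc singularity of dimension $d$ such that $qB$ is a Weil divisor.
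\begin{enumerate}
\item $\mld(x,X,B)$ is an mld of an lc variety of dimension $d+q-2$ without boundary.
\item If $X$ is klt, then $\mld(x,X,(1-\frac1n)B)\in\MLD_0(d+q)$ for every integer $n\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1) we first pass to a dlt modification, so $X$ is klt in both cases. Put $D:=qB$. If $x\notin\Supp D$, we take the product with an affine space, at the generic point of the fiber over $x$. Otherwise we shrink $X$ so that it is affine, $(X,B)$ is lc, and $K_X\sim_\Qq D\sim_\Qq0$. We use Proposition \ref{prop: removal} with the following data, each of which satisfies $\deg(K_P+\Theta+(1-b)V)=0$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
&$b$&$P$&$V$&$\Theta$\\\hline
(i)&$\frac1q-\frac1{qn}$&$\Pp^1$&$[1]$&$\frac1q[0]+(1-\frac1{qn})[\infty]$\\
(ii)&$\frac1q$&$\Pp^{q-2}$&smooth of degree $q$&$0$\\
(iii)&$1-\frac1{qn}$&$\Pp^1$&$2qn$ distinct points&$0$
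\end{tabular}
\end{center}
Applying (ii) to $D$ proves (1).

For (2), the pair $(X,(1-\frac1n)B)$ is klt. Applying (i) to $D$ gives a klt pair $(X_1,\frac1qZ_1+(1-\frac1{qn})Z_2)$ with the same mld, where $Z_1,Z_2$ are $\Qq$-linearly trivial prime divisors through the marked point. Next apply (ii) to $Z_1$, and then (iii) to the pullback of $Z_2$, which is a Weil divisor. The result is a klt variety without boundary and with the same mld. Its dimension is $d+1+(q-2)+1$.
\end{proof}

\section{Non-integral log discrepancies}

In the constructions of this section, $X=\Spec R$ is klt and $K_X=\dv(\omega)=\frac1r\dv(f)$ is a fixed canonical divisor. This can be arranged near any point. Let $\tau$ be the coordinate on $\Pp^1$, and let $A^\circ$ be the log discrepancy function of $(X\times\Pp^1,[0]+[\infty])$. For an integral valuation $v$ with a center on $X\times\Pp^1$ and with restriction $u$ to $\Cc(X)$, we have
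\begin{equation}\label{eq: congruence}
A^\circ(v)\geq A_X(u),\qquad A^\circ(v)\equiv A_X(u)\equiv-u(K_X)\pmod\Zz.
\end{equation}
The inequality is Lemma \ref{lem: product}, and it is an equality for $v=(u,e)$. The congruences follow by computing with the forms $\omega$ and $\omega\wedge d\tau/\tau$.

\begin{prop}\label{prop: concentrate}
Let $X$ be a klt variety of dimension $d$, $x$ a closed point, and $f_1,\dots,f_d$ a system of parameters at $x$. After shrinking $X$, there are a klt variety $Y$ of dimension $2d$, a dominant morphism $\pi:Y\to X$, and a closed point $y$ over $x$ such that the following hold.
\begin{enumerate}
\item $A_Y(v)\geq A_X(v|_{\Cc(X)})$ for every integral valuation $v$ with a center on $Y$.
\item Every integral valuation over $x$ extends to one over $y$ with the same log discrepancy. In particular $\mld(y,Y)=\mld(x,X)$.
\item $A_Y(v)\in\Zz$ unless the center of $v$ is $y$.
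\item $\pi$ is smooth over the smooth points of $X$ where $f_1\cdots f_d\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the $f_j$ lie in $R$ and that $x$ is their only common zero. Put $h:=f_1^2$, $H:=\dv(h)$, and
$$\cR:=\bigoplus_{k\in\Zz}\cR_k,\qquad\cR_k:=R(kK_X-\max\{k,0\}H)\,\tau^k,\qquad Y_1:=\Spec\cR.$$
Both $\cR_{\geq0}$ and $\cR_{\leq0}$ are finitely generated. Over the smooth locus of $X\setminus\Supp H$, the variety $Y_1$ is a $\mathbb G_m$-torsor.

The ring $\cR$ is defined by the prime divisors of $X\times\mathbb G_m$ that dominate $X$, together with the valuations
$$(\ord_\Gamma,\mult_\Gamma K_X)\quad\text{and}\quad(\ord_\Gamma,\mult_\Gamma(K_X-H))$$
for prime divisors $\Gamma\subset X$. All of these have $A^\circ=1$. By Lemma \ref{lem: krull}, $K_{Y_1}\sim_\Qq0$ and $A_{Y_1}=A^\circ$. By \eqref{eq: congruence} and the smoothness of the generic fiber, $Y_1$ is klt.

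Let $v$ have a center on $Y_1$, and let $u$ be its restriction. Since $f^{-1}h^r\tau^r$ and $f\tau^{-r}$ lie in $\cR$,
\begin{equation}\label{eq: interval}
u(K_X)-u(h)\leq v(\tau)\leq u(K_X).
\end{equation}
If both inequalities are strict, then $v$ is positive on $\cR_k$ for all $k\neq0$. Its center is then $\mathfrak p\oplus\bigoplus_{k\neq0}\cR_k$, where $\mathfrak p$ is the center of $u$. This has two consequences.

First, if $u$ is over $x$, then $u(h)\geq2$. So some integer $e$ lies strictly between the bounds in \eqref{eq: interval}. The extension $(u,e)$ is nonnegative on $\cR$ and has log discrepancy $A_X(u)$. Its center is the closed point $y_1:=\mathfrak m_x\oplus\bigoplus_{k\neq0}\cR_k$.

Second, if $A_{Y_1}(v)\notin\Zz$, then $A_X(u)$ and both bounds in \eqref{eq: interval} are non-integers, by \eqref{eq: congruence}. So both inequalities are strict. In particular $v(f_1)>0$, and $v$ is over $y_1$ whenever $u$ is over $x$.

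Repeat the construction on $Y_1\ni y_1$ with $f_2$, and so on. We obtain $Y:=Y_d\ni y:=y_d$, which satisfies (1), (2) and (4). If $A_Y(v)\notin\Zz$, then the second consequence applies at every step. Thus $v(f_j)>0$ for all $j$, and the center of $v$ on $X$ is $x$. By induction on $j$, its center on $Y_j$ is $y_j$. This proves (3).
\end{proof}

\begin{cor}\label{cor: models}
Let $\mu\in\MLD_0(d)$. There is a klt singularity $Y\ni y$ of dimension $\leq2d$ with $\mld(y,Y)=\mu$, such that $\tmld(Y)=\mu$ if $\mu\leq1$, and $Y$ is $\Qq$-factorial and terminal if $\mu>1$.
\end{cor}

\begin{proof}
Apply Remark \ref{rem: standard}(3) and Proposition \ref{prop: concentrate}. A divisor over $Y$ either has center $y$ or has positive integral log discrepancy. Hence $\tmld(Y)=\min\{\mu,1\}$. If $\mu>1$, then $Y$ is canonical, and we pass to a terminalization by Remark \ref{rem: standard}(2).
\end{proof}

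A similar construction rounds an mld up to a prescribed denominator.

\begin{lem}\label{lem: rounding}
Let $x$ be a closed point of a klt variety $X$ of dimension $d$, let $\mu:=\mld(x,X)$, and let $n$ be a positive integer. Then there are a klt pair $(W,(1-\frac1n)Z)$ of dimension $d+1$, with $Z$ a $\Qq$-Cartier prime divisor, and a closed point $w\in Z$ such that
$$\mld\Big(w,W,\Big(1-\frac1n\Big)Z\Big)=\frac{\lfloor n\mu\rfloor+1}n.$$
\end{lem}

\begin{proof}
Put $L:=-nK_X$ and $\pi:W:=\Spec\bigoplus_{k\geq0}R(kL)\tau^k\to X$. This ring is defined by the prime divisors of $X\times\Aa^1$ that dominate $X$, together with the valuations $(\ord_\Gamma,\mult_\Gamma L)$. By Lemma \ref{lem: krull}, $A_{W,Z}=A^\circ$, where $Z=\dv(\tau)-\pi^*L$ is the zero section. Let $v$ have a center on $W$ and restriction $u$. Then
$$A_{W,(1-\frac1n)Z}(v)\geq A_X(u)+\frac{v(Z)}n,\qquad v(Z)=v(\tau)+n\,u(K_X)\geq0,$$
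with equality for $v=(u,e)$. The generic fiber is klt, so the pair is klt. By \eqref{eq: congruence}, the lower bound belongs to $\frac1n\Zz$.

Let $w\in Z$ be the point over $x$. If $v$ is over $w$, then $u$ is over $x$ and $v(Z)>0$, so the lower bound exceeds $\mu$. Conversely, let $u$ attain $\mu$ and let $e$ be the least integer greater than $u(L)$. Then $(u,e)$ is over $w$, and its log discrepancy is the least element of $\frac1n\Zz$ greater than $\mu$.
\end{proof}

\section{From DCC coefficients to a fixed denominator}

Replacing coefficients by their limits may make the mld drop by a definite amount. The following notion records what survives.

\begin{defn}
Let $a>0$. A sequence of lc singularities $(X_i\ni x_i,B_i)$ of a fixed dimension is \emph{$a$-critical} if each $X_i$ is klt, $\mld(x_i,X_i,B_i)<a$ for all $i$, and there are $\lambda_i\in(0,1)$ tending to $0$ with
$$\liminf_{i\to\infty}\mld(x_i,X_i,(1-\lambda_i)B_i)\geq a.$$
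\end{defn}

\begin{lem}\label{lem: limit}
Let $\Ii$ be a rational DCC set, $\Jj$ a DCC set, and $a$ an accumulation point from below of $\MLD(d,\Ii;\Jj)$. Then there are an integer $q>0$, real numbers $t_1,\dots,t_m>0$, and an $a$-critical sequence
$$\Big(X_i\ni x_i,\ \Delta_i+\sum_{j=1}^mt_jH_{ij}\Big),$$
where $X_i$ is $\Qq$-factorial of dimension $d$, $q\Delta_i$ is an effective Weil divisor, and the $H_{ij}$ are effective Cartier divisors. If $\Jj=\emptyset$, then $m=0$.
\end{lem}

\begin{proof}
Take lc singularities $(X_i\ni x_i,B'_i)$, with $B_i'=\Delta'_i+\sum_jt_{ij}H_{ij}$ as in Definition \ref{defn: class}, whose mlds $a_i$ strictly increase to $a$. The pair $(X_i,\Delta'_i)$ is lc near $x_i$. Pass to a $\Qq$-factorial dlt modification of this smaller pair and pull back the $H_{ij}$. By Remark \ref{rem: standard}(2), after adding $1$ to $\Ii$ we may assume that $X_i$ is $\Qq$-factorial and klt.

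Discard the terms of $B'_i$ that are zero near $x_i$. The nonzero elements of $\Ii\cup\Jj$ are bounded away from $0$, so the number of remaining terms is bounded by Theorem \ref{thm: components}. After passing to a subsequence, the numbers of terms of both kinds are constant and each coefficient is nondecreasing in $i$. Let $B_i$ be obtained by replacing each coefficient by its limit. It has the required form because $\overline\Ii\subset\Qq$. There are $\lambda_i\in(0,1)$ tending to $0$ with
$$(1-\lambda_i)B_i\leq B'_i\leq B_i.$$
The coefficients of $B_i$ lie in a fixed DCC set, and $(X_i,(1-\lambda_i)B_i)$ is lc near $x_i$. By Theorem \ref{thm: hmx}, $(X_i\ni x_i,B_i)$ is lc for $i\gg0$. Finally,
$$\mld(x_i,X_i,B_i)\leq a_i\leq\mld(x_i,X_i,(1-\lambda_i)B_i),$$
so the sequence is $a$-critical.
\end{proof}

Next we remove the irrational coefficients. A rational perturbation may change the divisor that attains the mld. We prevent this by using several perturbations at once.

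\begin{lem}\label{lem: rational}
Given an $a$-critical sequence as in Lemma \ref{lem: limit} and $0<\epsilon<1$, there are $\gamma\in[0,\epsilon)$, an integer $N>0$, and an $(a+\gamma)$-critical sequence $(X_i^\sharp\ni x_i^\sharp,B_i^\sharp)$ such that every $NB_i^\sharp$ is a Weil divisor.
\end{lem}

\begin{proof}
Write $t=(t_1,\dots,t_m)$ and $B_i(t'):=\Delta_i+\sum t'_jH_{ij}$. Shrink $X_i$ so that $(X_i,B_i(t))$ is lc and the $H_{ij}$ are principal. Let $\Lambda$ be the smallest rational affine subspace containing $t$. Apply Theorem \ref{thm: polytope}, with $\frac1q(q\Delta_i)$ as one more term. We get a neighborhood $U$ of $t$ in $\Lambda$ such that $(X_i,B_i(t'))$ is lc for all $i$ and all $t'\in U$.

Let $E_i$ attain $\mu_i:=\mld(x_i,X_i,B_i(t))<a$. Consider the affine function on $\Lambda$ given by
$$\ell_i(t'):=a(E_i,X_i,B_i(t'))-\mu_i=-\sum_j(t'_j-t_j)\mult_{E_i}H_{ij}.$$
It vanishes at $t$ and is $\geq-a$ on $U$, so its linear part is bounded independently of $i$. Since the $H_{ij}$ are Cartier, this linear part takes integer values on the integer vectors parallel to $\Lambda$. These vectors span the direction of $\Lambda$. So only finitely many functions $\ell_i$ occur, and we may assume that $\ell_i=\ell$ for all $i$.

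Choose rational points $t^1,\dots,t^p\in U$ with $|\ell(t^k)|<\epsilon/2$, such that $t=\sum\theta_kt^k$ is a convex combination of them. Put
$$\gamma:=\max_k\ell(t^k),\qquad\gamma_k:=\gamma-\ell(t^k).$$
As $\sum\theta_k\ell(t^k)=0$, we have $0\leq\gamma<\epsilon$ and $\sum\theta_k\gamma_k=\gamma$. Each $\gamma_k$ lies in $[0,1)$. It is rational, being a difference of values of $\ell$ at two rational points.

Let $X_i^\sharp:=X_i\times\Aa^1$, $x_i^\sharp:=(x_i,0)$ and $S:=X_i\times\{0\}$. The boundaries
$$B_i^k:=B_i(t^k)+(1-\gamma_k)S$$
are lc. Fix a multiple $N$ of $q$ that clears the denominators of all $t^k_j$ and $\gamma_k$. Then $B_i^k=\Delta_i+\frac1N\dv(\varphi_{ik})$ for regular functions $\varphi_{ik}$. Let $\varphi_i$ be a general linear combination of $\varphi_{i1},\dots,\varphi_{ip}$, and put
$$B_i^\sharp:=\Delta_i+\tfrac1N\dv(\varphi_i).$$

Take a log resolution of $(X_i^\sharp,\Delta_i)$, of the ideal $(\varphi_{i1},\dots,\varphi_{ip})$, and of the ideal of the closure of $x_i^\sharp$. The pullback of $\dv(\varphi_i)$ is the fixed part plus a general member of a free linear system. By Bertini's theorem, this is a log resolution of $(X_i^\sharp,B_i^\sharp)$, and this pair is lc. Let $\lambda\in[0,1]$. By Remark \ref{rem: standard}(1), the mld of $(1-\lambda)B_i^\sharp$ at $x_i^\sharp$ is attained by a divisor $F$ on the resolution. It is not a component of the free part, so $\mult_FB_i^\sharp=\min_k\mult_FB_i^k$. Bounding this minimum by the average with weights $\theta_k$ gives
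$$(1-\lambda)\mult_FB_i^\sharp\leq\mult_F\big((1-\lambda)B_i(t)+(1-\gamma)S\big).$$
By \eqref{eq: line}, we conclude that
$$\mld(x_i^\sharp,X_i^\sharp,(1-\lambda)B_i^\sharp)\geq\mld(x_i,X_i,(1-\lambda)B_i(t))+\gamma.$$

On the other hand, $v_i:=(\ord_{E_i},1)$ has log discrepancy $\mu_i+\ell(t^k)+\gamma_k=\mu_i+\gamma$ for every $B_i^k$. Since $v_i(\varphi_i)\geq\min_kv_i(\varphi_{ik})$, we get
$$\mld(x_i^\sharp,X_i^\sharp,B_i^\sharp)\leq\mu_i+\gamma<a+\gamma.$$
Thus the new sequence is $(a+\gamma)$-critical.
\end{proof}

\begin{rem}\label{rem: irrational}
The Cartier hypothesis on the $H_{ij}$ is essential to this argument. For Weil divisors of unbounded index, the numbers $\mult_{E_i}H_{ij}$ can have unbounded denominators, and infinitely many functions $\ell_i$ may occur. This is why Definition \ref{defn: class} requires $\overline\Ii\subset\Qq$.
\end{rem}

\begin{lem}\label{lem: critical}
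Let $(X_i\ni x_i,B_i)$ be an $a$-critical sequence of dimension $d$, and let $N\geq3$ be an integer such that every $NB_i$ is a Weil divisor. Then $a$ is an accumulation point from below of $\MLD_0(d+N)$.
\end{lem}

\begin{proof}
The function $m_i(\lambda):=\mld(x_i,X_i,(1-\lambda)B_i)$ on $[0,1]$ is continuous, concave, nondecreasing and nonnegative. As $m_i(0)<a$, there is a least integer $n_i\geq1/\lambda_i$ with $m_i(1/n_i)<a$. By minimality, either $m_i(\frac1{n_i-1})\geq a$ or $\frac1{n_i-1}>\lambda_i$. In both cases, concavity and monotonicity give
$$a>m_i\Big(\frac1{n_i}\Big)\geq\frac{n_i-1}{n_i}\,m_i\Big(\frac1{n_i-1}\Big)\geq\frac{n_i-1}{n_i}\min\{a,m_i(\lambda_i)\}.$$
Since $n_i\to\infty$, the numbers $m_i(1/n_i)$ tend to $a$ from below. They belong to $\MLD_0(d+N)$ by Theorem \ref{thm: realization}(2).
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
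$(1)\Rightarrow(2)$. Suppose that $a<c$ is an accumulation point from below of $\MLD(d,\Ii;\Jj)$. Choose $0<\epsilon<1$ with $a+\epsilon<c$. By Lemmas \ref{lem: limit}, \ref{lem: rational} and \ref{lem: critical}, some number in $[a,a+\epsilon)$ is an accumulation point from below of $\MLD_0(d')$ for some $d'$. This contradicts (1).

$(2)\Rightarrow(3)$. This is the argument of \cite{BS10}. By Theorem \ref{thm: hmx} we may assume $a>0$. Suppose that the numbers
$$s_i:=a\text{-}\lct_{x_i}(X_i,B_i;G_i)\in a\text{-}\LCT(d,\Ii;\Jj)$$
strictly increase. The coefficients of $B_i$ and $G_i$ lie in fixed DCC sets, and $s_i\leq\lct_{x_i}(X_i,B_i;G_i)$. By Theorem \ref{thm: hmx}, we may assume that these lc thresholds are nonincreasing. Then $s:=\lim s_i$ is finite and $(X_i\ni x_i,B_i+sG_i)$ is lc.

The function $t\mapsto\mld(x_i,X_i,B_i+tG_i)$ is continuous on $[0,s]$. It is $\geq a$ at $s_i$ and $<a$ beyond $s_i$. So we can choose $s'_i\in(s_i,s_{i+1})$ with
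$$a-\tfrac1i<\mld(x_i,X_i,B_i+s'_iG_i)<a.$$
The set $\Jj':=\Jj\cup\bigcup_is'_i\Jj$ satisfies the DCC, and $B_i+s'_iG_i\in(\Ii;\Jj')$. This contradicts (2).

$(3)\Rightarrow(4)$ is immediate.

$(4)\Rightarrow(1)$. Suppose that $a_i=\mld(x_i,X_i)\in\MLD_0(d)$ strictly increases to $a<c$. For $i\gg0$, \eqref{eq: line} gives
$$a\text{-}\lct_{(x_i,0)}(X_i\times\Aa^1,0;X_i\times\{0\})=1-(a-a_i).$$
These thresholds strictly increase, contradicting (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: pointwise}]
By Lemma \ref{lem: limit} with $\Jj=\emptyset$ and Lemma \ref{lem: critical}, $a$ is an accumulation point from below of some $\MLD_0(d')$. Apply Corollary \ref{cor: models} and pass to a subsequence of constant dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: terminal}]
Only the ``if'' part needs proof. Suppose that $a_i\in\MLD(d,\Ii)$ strictly increases. If the sequence is bounded, we may assume by \eqref{eq: line} that its limit exceeds $1$. Theorem \ref{thm: pointwise} then contradicts the ACC for terminal varieties. If it is unbounded, pass to dlt modifications and drop the boundaries. This shows that $\MLD_0(d)$ is unbounded, and Corollary \ref{cor: models} gives the contradiction.
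\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ct}]
Let $\mu=\mld(x,X)<1$ with $X$ klt. By Remark \ref{rem: standard}(3), we may assume that $x$ is closed and $e:=\dim X\leq d$. Let $f_1,\dots,f_e$ be a system of parameters at $x$, and let $s$ be the coordinate on $\Aa^1$. Apply Proposition \ref{prop: concentrate} to $X\times\Aa^1\ni(x,0)$ with the parameters $f_1,\dots,f_e,s+f_1$. We obtain $Y\ni y$ of dimension $2e+2$ with $\mld(y,Y)=1+\mu$. It is canonical by Proposition \ref{prop: concentrate}(3). Let $G:=\dv(s)$ on $Y$.

Let $v=\ord_F$ with $F$ exceptional over $Y$. Put $u:=v|_{\Cc(X)}$ and $j:=v(s)$. We claim that $A_Y(v)-\mu j\geq1$. This is clear for $j=0$, so let $j\geq1$. By Proposition \ref{prop: concentrate}(1) and Lemma \ref{lem: product}, $A_Y(v)\geq A_X(u)+j$. There are three cases.
\begin{itemize}
\item If $u$ is over $x$, then $A_Y(v)-\mu j\geq\mu+(1-\mu)j\geq1$.
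\item If $u$ is nontrivial and not over $x$, then $A_Y(v)$ is an integer greater than $j$. So $A_Y(v)-j\geq1$.
\item If $u$ is trivial, the center of $v$ lies over the generic point of $X\times\{0\}$. There $Y$ and $G$ are smooth by Proposition \ref{prop: concentrate}(4). So $A_Y(v)-j=a(F,Y,G)\geq1$.
\end{itemize}

Now let $E$ attain $\mu$. By Proposition \ref{prop: concentrate}(2), $(\ord_E,1)$ extends to a valuation $\ord_{F_0}$ over $y$ with $a(F_0,Y,0)=1+\mu$ and $\ord_{F_0}s=1$. Let $Y'\to Y$ be a terminalization and $G'$ the pullback of $G$. The divisor $F_0$ is exceptional over $Y'$, so $\ct(Y';G')\leq\mu$. The claim gives the reverse inequality.

If these canonical thresholds satisfy the ACC in every dimension, then no $\MLD_0(d)$ has an accumulation point from below in $[0,1]$. The remaining assertions follow from Theorems \ref{thm: pointwise} and \ref{thm: main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gap}]
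Clearly (3) implies (2). Conversely, let a rational number $a\leq k$ be an accumulation point from below of $\MLD(d,\Ii)$. Take products with $k$ copies of $(\Aa^1,\frac ak[0])$. By \eqref{eq: line}, $k$ is an accumulation point from below of $\MLD(d+k,\Ii\cup\{\frac ak\})$. By Theorem \ref{thm: pointwise}, (2) fails. For $k=1$, the equivalence of (2) with the $1$-gap conjecture follows from Corollary \ref{cor: models}, since $\tmld(Y)$ is itself an mld of $Y$.

It remains to prove $(1)\Rightarrow(2)$. Suppose that (2) fails. Then there are closed points $x$ of klt varieties $X$ of a fixed dimension $d$ for which $\mu:=\mld(x,X)$ lies in $(k-1,k)$ and is arbitrarily close to $k$. Put $n:=\lfloor2/(k-\mu)\rfloor$, so that
$$k-\frac2n\leq\mu<k-\frac1n.$$
Lemma \ref{lem: rounding} gives a klt singularity $(W\ni w,(1-\frac1n)Z)$ with mld $k-\frac1n$, attained by some divisor $E$. By \eqref{eq: line}, the klt pair
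$$\Big(W\times\Aa^1,\Big(1-\frac1n\Big)(Z+S)\Big),\qquad S:=W\times\{0\},$$
has mld exactly $k$ at $(w,0)$. The valuation $(\ord_E,2)$ has log discrepancy $k+\frac1n$.

Remove the boundary by Proposition \ref{prop: removal}, with $D=Z+S$, $b=1-\frac1n$, $P=\Pp^1$, $V$ a set of $2n$ points, and $\Theta=0$. Then apply Proposition \ref{prop: concentrate}. We obtain a canonical variety $Y$ of dimension $2d+6$, a closed point $y$ with $\mld(y,Y)=k$, and an integral valuation over $y$ of log discrepancy $k+\frac1n$. Hence $n$ divides the Cartier index of $K_Y$ at $y$. Since $n\to\infty$ as $\mu\to k$, (1) fails.
\end{proof}

\end{document}
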